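\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof for the biased Hamiltonicity orientation game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $b$-biased Hamiltonicity orientation game, Maker and Breaker
alternately direct edges of $K_n$, Maker one at a time and Breaker up
to $b$ at a time. Maker's aim is that the final tournament be
Hamiltonian. Ben-Eliezer, Krivelevich and Sudakov proved that the
threshold bias of this game is $(1+o(1))n/\ln n$.

We give a short, self-contained proof of their theorem. Maker follows
a deterministic strategy with two rules, whose analysis rests on a
single averaging inequality. He secures his win within $3n$ rounds.
\end{abstract}

\section{Introduction}

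An {\em orientation game} is played by {\em Maker} and {\em Breaker}
on the edges of $K_n$, all of which are initially undirected. A round
of the {\em $b$-biased} game consists of Maker directing one new edge,
followed by Breaker directing at least one and at most $b$ new edges.
Eventually the players produce a tournament, and Maker is the winner
exactly when it has a prescribed property. It is irrelevant which
player directed which edge. A larger $b$ can only help Breaker, and
the {\em threshold bias} is the least $b$ for which he wins.

These games are modelled on the classical Maker-Breaker games, where
edges are claimed rather than directed. In that setting Chv\'atal and
Erd\H{o}s~\cite{CE78} showed that a bias of $(1+o(1))n/\ln n$ lets
Breaker isolate a vertex. Matching strategies for Maker were found by
Gebauer and Szab\'o~\cite{GS09} for connectivity, and by
Krivelevich~\cite{K11} for Hamiltonicity.

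Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12} gave bounds for the
orientation games in which Maker wants a directed cycle
(see~\cite{CL,LSY} for later progress) or a copy of a fixed oriented
graph. Their main result, and our subject, is the asymptotically tight
bound for the following game.

\paragraph{Creating a Hamilton cycle.}
When Maker's goal is a directed Hamilton cycle, the threshold bias is
$(1+o(1))n/\ln n$. The difficult half is Maker's. The proof
in~\cite{BKS12} passes to a minimum degree game on $K_{n,n}$ and
analyzes it with the danger function of~\cite{GS09}. Maker chooses his
edges at random, so that a union bound takes care of small sets. A
second stage handles large sets by means of a random tournament and
the Erd\H{o}s-Selfridge-Beck criterion. Frieze and Pegden~\cite{FP}
treated the related strong connectivity game on the complete digraph.
Their second stage is shorter, as it joins sink components to source
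components directly, but the danger analysis and the random choices
remain.

\paragraph{Our results.}
We prove the theorem of~\cite{BKS12}, with explicit error terms, using
none of these tools.

\begin{thm}[The Hamiltonicity game]\label{thm:main}
The following hold in the $b$-biased orientation game on $K_n$ for all
sufficiently large $n$.
\begin{enumerate}
\item\label{item:breaker}
If $b\ge\left(1+\frac{2\ln\ln n}{\ln n}\right)\frac{n}{\ln n}$, then
Breaker can force the final tournament to have a vertex of in-degree
$0$, and hence no Hamilton cycle.
\item\label{item:maker}
If $b\le\left(1-\frac{5}{\sqrt{\ln n}}\right)\frac{n}{\ln n}$, then
Maker can force the final tournament to have a Hamilton cycle. In
fact, he can make the directed edges form a strongly connected
spanning graph within $3n$ rounds.
\end{enumerate}
\end{thm}

Maker greedily enlarges the set of vertices reachable from a fixed
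root, and the set of vertices that reach it. He interrupts this only
when some vertex has acquired many directed edges. He then takes a
vertex of maximum degree, makes sure that it has both an in-neighbor
and an out-neighbor among the remaining vertices, and deletes it from
further consideration.

Several ingredients come from earlier work. Attending to the most
endangered vertex is the principle of~\cite{GS09}. Doing so only above
a degree of order $n/\sqrt{\ln n}$, which few vertices reach in a game
of linear length, is an idea used by Brustle et al.~\cite{BCNNRS} in
the classical Hamiltonicity game, where it gives an error term of the
same order as ours. Removing vertices of high degree from play also
occurs in~\cite{EFKP}. Averaging with harmonic sums is the standard
analysis of the box game~\cite{CE78} and the cup game~\cite{DS87}, and
our strategy for Breaker is the box strategy of~\cite{CE78}, played
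directly on $K_n$.

The simplification comes from measuring degrees only among the
undeleted vertices, and from counting the edges that meet a set
instead of summing its degrees. The degree analyses
in~\cite{GS09,BKS12,FP,BCNNRS} all have to correct for edges that join
two endangered vertices. Here no correction is needed, and the
analysis reduces to the few lines of Lemma~\ref{lem:degree}. Moreover,
each deleted vertex is automatically linked in both directions to the
undeleted ones, so no expansion property is required.

\section{Preliminaries}

Let $V$ be the vertex set of $K_n$. At any moment of the game, $D$
denotes the oriented graph on $V$ formed by the edges that either
player has directed so far. All other edges are {\em free}. Paths and
cycles are directed. A vertex $u$ {\em reaches} $v$ if there is a path
from $u$ to $v$, possibly of length zero. An oriented graph is {\em
strongly connected} if every vertex reaches every other. We assume
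throughout that $n$ is large, and we use the estimates
$\ln m\le\sum_{i=1}^m 1/i\le 1+\ln m$.

\section{The Hamiltonicity game}

As in~\cite{BKS12}, Maker only needs to achieve strong connectivity.
This is a classical theorem of Camion~\cite{C59}, whose usual proof we
recall.

\begin{lem}\label{lem:camion}
Every strongly connected tournament on at least three vertices has a
Hamilton cycle.
\end{lem}
\begin{proof}
Suppose that a longest cycle $C$ is not spanning. A vertex outside $C$
with both an in-neighbor and an out-neighbor on $C$ could be inserted
between two consecutive vertices of $C$. So the vertices outside $C$
split into a set $X$ of those receiving edges from all of $C$, and a
set $Y$ of those sending edges to all of $C$. Some edge leaves $C$, so
$X\ne\emptyset$. Some edge $(x,y)$ leaves $X$, and necessarily
$y\in Y$. Replacing an edge $(u,u')$ of $C$ by the path $u,x,y,u'$
gives a longer cycle, a contradiction.
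\end{proof}

\paragraph{Breaker's strategy.}
Breaker need not use his whole bias, so we may assume that $b$ is the
least integer allowed in Item~\ref{item:breaker}. Then
$n/\ln n\le b<n$, and
\begin{equation}\label{eq:breaker}
\sum_{k=1}^{b}\lfloor b/k\rfloor\ \ge\ b(\ln b-1)\ \ge\
b(\ln n-\ln\ln n-1)\ \ge\ n.
\end{equation}
Number Breaker's turns backwards, as $k=b,b-1,\dots,1$. He begins turn
$k$ with a set $A_k$ of $k$ vertices of in-degree $0$. The first set
$A_b$ is any set of $b$ vertices avoiding the head of Maker's first
edge.

If some $v\in A_k$ lies on at most $b$ free edges, Breaker directs all
of them (if there are any) away from $v$, and $v$ has in-degree $0$
for good. Otherwise each $v\in A_k$ has at least $b-k+1\ge b/k$ free
edges to $V\setminus A_k$, and Breaker directs $\lfloor b/k\rfloor$ of
them away from $v$. In total he directs between $1$ and $b$ edges,
none with its head in $A_k$. Maker's reply has only one head, so for
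$k>1$ Breaker can choose $A_{k-1}\subset A_k$.

If the first case never occurred, then by~\eqref{eq:breaker} the
vertex of $A_1$ would acquire out-degree at least $n$, which is
impossible. Item~\ref{item:breaker} of Theorem~\ref{thm:main} is
proved. \qed

\paragraph{Maker's strategy.}
Let $b$ be as in Item~\ref{item:maker}, and put
$h=\lceil 2n/\sqrt{\ln n}\,\rceil$. For large $n$ we have
\begin{equation}\label{eq:maker}
3n(b+1)\le h^2,\qquad 3h\le n,\qquad b(1+\ln n)+2h<n-1.
\end{equation}

Fix a root $r\in V$. Let $R^+$ be the set of vertices that $r$ reaches
in $D$, and let $R^-$ be the set of vertices that reach $r$. These
sets never shrink, and $D$ is strongly connected exactly when
$R^+=R^-=V$.

Maker also maintains a set $W$ of undeleted vertices, initially $W=V$.
Deletion is only bookkeeping and does not affect $D$. Let $G$ be the
undirected graph on $W$ consisting of all non-free edges with both
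ends in $W$, and let $d(\cdot)$ denote degrees in $G$. As long as $D$
is not strongly connected, Maker looks at a vertex $v$ of maximum
degree in $G$ and makes one of two moves.

\begin{itemize}
\item {\em Deletion.} If $d(v)\ge h$, then $v$ already has an
in-neighbor or an out-neighbor in $W$. Maker directs a free edge
between $v$ and $W\setminus\{v\}$ so that $v$ has both, and then
deletes $v$ from $W$.
\item {\em Extension.} If $d(v)<h$, Maker directs a free edge so as to
enlarge $R^+$ or $R^-$.
\end{itemize}

We have to show that the required free edge always exists. The next
two lemmas hold for as long as Maker has been able to follow the
strategy.

\begin{lem}\label{lem:reach}
Every vertex of $V$ reaches some vertex of $W$, and is reached by some
vertex of $W$.
\end{lem}
\begin{proof}
This is trivial when $W=V$. When $v$ is deleted, a path ending at $v$
extends to an out-neighbor of $v$ in $W\setminus\{v\}$, and a path
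starting at $v$ extends backwards to an in-neighbor of $v$ in
$W\setminus\{v\}$.
\end{proof}

\begin{lem}\label{lem:degree}
Before each of Maker's moves, all degrees in $G$ are at most
$h+b(1+\ln n)$.
\end{lem}
\begin{proof}
For $S\subseteq W$, let $e(S)$ be the number of edges of $G$ with at
least one end in $S$. Put
\[
a_k=h+b\left(\frac1k+\frac1{k+1}+\dots+\frac1n\right)
\quad(1\le k\le n),\qquad a_{n+1}=h.
\]
We show by induction that before each of Maker's moves
\begin{equation}\label{eq:invariant}
e(S)\le k\,a_k\qquad\text{for every $S\subseteq W$ of size $k\ge1$.}
\end{equation}
The case $k=1$ gives the lemma.

Initially $G$ has no edges. Suppose that~\eqref{eq:invariant} holds
before a move of Maker. Let $S$ be a set of $k$ vertices that are in
$W$ after this move, and let $e'(S)$ be the new value of $e(S)$.
Breaker's reply adds at most $b$ edges, and $k\,a_{k+1}+b=k\,a_k$. It
therefore suffices to prove that $e'(S)\le k\,a_{k+1}$.

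After an extension all degrees in $G$ are at most $h$, so
$e'(S)\le kh\le k\,a_{k+1}$.

Suppose instead that Maker deletes $v$, and let $e$ and $d$ refer to
the position before his move. Since $v$ has maximum degree,
$e(S\cup\{v\})\le(k+1)d(v)$. All edges at $v$ disappear from $G$,
including the one Maker has just directed. Hence
\[
e'(S)=e(S\cup\{v\})-d(v)\le\frac{k}{k+1}\,e(S\cup\{v\})
\le k\,a_{k+1}.\qedhere
\]
\end{proof}

\paragraph{Proof of Item~\ref{item:maker} of Theorem~\ref{thm:main}.}
Suppose that Maker has followed the strategy so far, that it is his
turn, and that $D$ is not strongly connected. We do not assume that a
free edge is left: if the board has been exhausted, we regard the last
round as complete, possibly with an empty move by Breaker. This
affects neither of the two lemmas.

Maker has made at most $n$ deletions and at most $2(n-1)$ extensions,
so fewer than $3n$ rounds have been played. By~\eqref{eq:maker}, $D$
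has at most $h^2$ edges. Every deletion removed at least $h$ of these
edges from $G$, and no edge was removed twice. So there have been at
most $h$ deletions, and
\[
|W|\ge n-h.
\]

If the strategy calls for deleting $v$, then Lemma~\ref{lem:degree}
and~\eqref{eq:maker} give
\[
d(v)\le h+b(1+\ln n)<n-h-1\le|W|-1.
\]
Thus some edge between $v$ and $W\setminus\{v\}$ is free, and Maker
can make his move.

If the strategy calls for an extension, assume that $R^+\ne V$, the
case $R^-\ne V$ being symmetric. By Lemma~\ref{lem:reach}, $r$ reaches
a vertex of $W$, so $X=W\cap R^+$ is nonempty. By the same lemma,
$W\subseteq R^+$ would imply $R^+=V$, so $Y=W\setminus R^+$ is
nonempty too. One of $X,Y$ has at least $(n-h)/2\ge h$ vertices, while
any vertex of the other has fewer than $h$ neighbors in $G$. So some
edge between $X$ and $Y$ is free, and directing it from $X$ to $Y$
enlarges $R^+$.

We have shown that as long as $D$ is not strongly connected, fewer
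than $3n$ rounds have been played and Maker's next move is available.
Hence $D$ becomes strongly connected within $3n$ rounds. However the
game continues, the final tournament contains $D$, and so it has a
Hamilton cycle by Lemma~\ref{lem:camion}. \qed

\end{document}
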